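# Multiscaling in Hall-Magnetohydrodynamic Flows: Exact Exponents from the Three-Dimensional Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unforced, three-dimensional Hall-magnetohydrodynamic (3D Hall-MHD) equations develop multiscaling in the high-$k$ range, beyond the ion-inertial wave number. The result holds at every magnetic Prandtl number, for all smooth, localized, axisymmetric initial data with a swirl-free velocity and a nonzero toroidal magnetic field, provided their size is small compared with the ion-inertial length. We bound the magnetic structure functions from above and below, uniformly as the viscosity and resistivity vanish. Along the symmetry axis their exponents equal $1$ exactly at all orders $p\ge2$; averaged over directions, they are arbitrarily close to $\min(p,1)$. The velocity exponents of orders $2\le p\le4$ are arbitrarily close to $p+1$. Hence the equality of velocity and magnetic exponent ratios, suggested by shell-model studies, is not a general property of Hall-MHD.

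---

Magnetic fluctuations in the solar wind and in other turbulent plasmas change character near the ion-inertial length $d_I$, below which ions and electrons move separately. Hall-MHD is the simplest fluid description of this change. At wave numbers $k>k_I=2\pi/d_I$, dimensional arguments give a magnetic spectrum $k^{-7/3}$ in the electron-MHD (EMHD) regime and $k^{-11/3}$ in the ion-MHD (IMHD) regime [1,2]. Finer information is carried by the order-$p$ structure functions $S_p(\ell)\sim\ell^{\zeta_p}$. Simple scaling means that $\zeta_p$ is proportional to $p$; otherwise the field displays multiscaling.

The evidence on the high-$k$ range is divided. Solar-wind data indicate simple scaling [3]. Banerjee, Ray, Sahoo, and Pandit [4] simulated a shell model of decaying Hall-MHD turbulence and found mild multiscaling. They also found that the ratios $\zeta_p/\zeta_3$ agree for the velocity and the magnetic field, and they asked whether these findings hold for the 3D equations. Later direct numerical simulations (DNSs), with up to $1024^3$ points, have reported both simple scaling [5] and deviations from it that grow with the magnetic Prandtl number $Pr_M$ [6]. Mathematical studies have taken the degree of intermittency as an input [7]. We know of no proof of multiscaling for these equations.

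We give such a proof for an infinite-dimensional class of finite-energy solutions, and we determine the exponents. The initial data are smooth and there is no forcing, so the multiscaling is generated by the dynamics. In the same class we show that the exponent ratios of the two fields differ.

Let the initial fields have size $L$ and magnetic amplitude $B_0$, in Alfvén units. We measure lengths in units of $L$, both fields in units of $B_0$, time in units of $L^2/(d_IB_0)$, and the viscosity $\nu$ and magnetic diffusivity $\eta$ in units of $d_IB_0$. With $\epsilon=L/d_I$ and $\mathbf j=\nabla\times\mathbf b$, the 3D Hall-MHD equations are

$$
\begin{aligned}
\partial_t\mathbf u+\epsilon\,(\mathbf u\cdot\nabla\mathbf u+\nabla P-\mathbf j\times\mathbf b)&=\nu\nabla^2\mathbf u,\\
\partial_t\mathbf b-\nabla\times[(\epsilon\mathbf u-\mathbf j)\times\mathbf b]&=\eta\nabla^2\mathbf b,
\end{aligned}\tag{1}
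$$

on $\mathbb R^3$, with $\nabla\cdot\mathbf u=\nabla\cdot\mathbf b=0$ and $Pr_M=\nu/\eta$. In cylindrical coordinates $(r,\varphi,z)$ we consider

$$
\nabla\times\mathbf u=r\,\Omega(r,z,t)\,\mathbf e_\varphi,\qquad \mathbf b=-\tfrac12 r\,\theta(r,z,t)\,\mathbf e_\varphi ,\tag{2}
$$

with arbitrary axisymmetric initial values $\Omega_0,\theta_0\in C_c^\infty(\mathbb R^3)$, $\theta_0\not\equiv0$. For $\nu,\eta>0$ such data have a unique, global, smooth solution, which keeps the form (2) [8]. With $D_t=\partial_t+\epsilon\mathbf u\cdot\nabla$ and $\mathcal L=\nabla^2+(2/r)\partial_r$, it obeys

$$
D_t\theta+\theta\,\partial_z\theta=\eta\mathcal L\theta,\qquad
D_t\Omega+\tfrac{\epsilon}{4}\partial_z\theta^2=\nu\mathcal L\Omega .\tag{3}
$$

It is well known that the Hall term reduces to a Burgers nonlinearity in this geometry and steepens the field [9,10]. The exponents $\min(p,1)$ of the Burgers equation itself are also known [11]. The problem here is the coupling to the ion flow $\mathbf u$, which we keep in full.

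To specify where we average, let $\theta_B$ be the entropy solution of $\partial_t\theta_B+\theta_B\partial_z\theta_B=0$ with initial value $\theta_0$. At radius $r$ it breaks at the time $t_*(r)=1/\max_z(-\partial_z\theta_0)$. A *window* is a set $D\times I$, with

$$D=\{r_1<r<r_2,\ |z|<Z\},\qquad I=(T_1,T_2),\qquad r_1,T_1>0,$$

such that $t_*(r)<T_2$ for some $r\in(r_1,r_2)$, and $Z$ exceeds the axial extent of $\theta_B$ for $t\le T_2$. Every $\theta_0\not\equiv0$ has windows, and $I$ may be arbitrarily short. Let $\langle\cdot\rangle$ be the average over the window, and $\langle\cdot\rangle_\ell$ the further average over $|\mathbf h|<\ell$. Writing $\delta_{\mathbf h}f=f(\mathbf x+\mathbf h)-f(\mathbf x)$ and $\delta_\ell=\delta_{\ell\mathbf e_z}$, we define

$$
S^z_p(\ell)=\langle|\delta_\ell\mathbf b|^p\rangle,\qquad
S^b_p(\ell)=\langle|\delta_{\mathbf h}\mathbf b|^p\rangle_\ell,\qquad
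S^u_p(\ell)=\langle|\delta^2_{\mathbf h}\mathbf u|^p\rangle_\ell ,\tag{4}
$$

where $\delta^2_{\mathbf h}f=f(\mathbf x+\mathbf h)-2f(\mathbf x)+f(\mathbf x-\mathbf h)$. We use second differences for $\mathbf u$ because first differences cannot detect exponents larger than $p$.

**Theorem.** *Fix $\theta_0$, $\Omega_0$, a window, $Pr_M\in(0,\infty)$, and $0<\sigma\le1/20$. Put $\ell_d=\eta^{1/6}$. There are $\epsilon_0,\ell_0>0$ such that the following hold whenever $0\le\epsilon\le\epsilon_0$ and $\ell_d^{1-4\sigma}\le\ell\le\ell_0$.*

*(i) For every $p>1+2\sigma$,*
$$c\,\ell\le S^z_p(\ell)\le C\,\ell .\tag{5}$$

*(ii) For every $p>0$, and for $S=S^z_p$ or $S=S^b_p$,*
$$c\,\ell^{\min(p,1)+4\sigma}\le S(\ell)\le C\,\ell^{\min(p,1)-\sigma}.\tag{6}$$

*(iii) If $\epsilon>0$, there is $\ell_1(\epsilon)>0$ such that, for $2\le p\le4$ and $\ell\le\ell_1(\epsilon)$,*
$$c\,\epsilon^p\ell^{\,p+1+3\sigma}\le S^u_p(\ell)\le C\,\ell^{\,p+1-\sigma}.\tag{7}$$

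*The constants $c,C>0$ may depend on $p$ and on the fixed quantities, but not on $\epsilon$, $\eta$, or $\ell$. If $Pr_M=1$, parts (i) and (ii) also hold with $\ell_d=\eta$.*

The scaling range lies below $d_I$, and it spans an unlimited number of decades as $\eta\to0$ at fixed $\epsilon$. For $Pr_M=1$ it reaches almost to the Ohmic scale $\ell\sim\eta$. Part (i) gives the exact exponent $1$ at nonzero $\epsilon$, without logarithmic corrections. In particular, the flatness $S_4^z/(S_2^z)^2$ grows like $1/\ell$, which rules out simple scaling.

Parts (ii) and (iii) separate the exponent ratios. For $\sigma=1/20$ they give $\zeta^b_2/\zeta^b_3\ge0.83$ and $\zeta^u_2/\zeta^u_3<0.80$. The limiting values are listed in Table I.

| $p$ | 2 | 3 | 4 |
|---|---|---|---|
| $\zeta_p^b$, EMHD dimensional analysis | 4/3 | 2 | 8/3 |
| $\zeta_p^b$, IMHD shell model [4] | 2.6 | 3.7 | 4.8 |
| $\zeta_p^b$, Theorem | 1 | 1 | 1 |
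| $\zeta_p^u$, Theorem | 3 | 4 | 5 |
| $\zeta_p^b/\zeta_3^b$, Theorem | 1 | 1 | 1 |
| $\zeta_p^u/\zeta_3^u$, Theorem | 3/4 | 1 | 5/4 |

TABLE I. High-$k$ exponents. The last four rows refer to the flows (2). They are exact for axial magnetic increments and hold up to $O(\sigma)$ otherwise.

The proof is in the Supplemental Material. Closeness to $\theta_B$ is not enough, because it says nothing about $\ell\to0$ at fixed $\epsilon$. Each magnetic shock drives a jump in the vorticity, so no uniform Lipschitz bound on $\mathbf u$ is available. The usual bounds on the total variation of $\theta$, and on $\partial_z\theta$ from above, are then lost. If $\nu\ne\eta$, the vorticity has no maximum principle either.

We overcome these difficulties in three steps. First, we split $\mathbf u$ into a uniformly log-Lipschitz part and a remainder of small energy. Second, we compare $\theta$ at two points whose separation moves with a prescribed relative speed; this shows that large positive increments are negligible. Third, a summation over dyadic scales turns this one-sided statement into the sharp upper bound in (5). The matching lower bound comes from the flux of $\theta^2$ through the scale $\ell$.

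The shift $\zeta_p^u=\zeta_p^b+p$ extends to higher orders the whistler-branch relation $E^b\sim d_I^2k^2E^u$ between the spectra [2,6]. It also occurs in the shell model of Ref. [4]. If the viscous and resistive coefficients are equal, the subspace $b_n=-\frac12d_I(-1)^nk_nu_n$ of that model is invariant (see the Supplemental Material), and on it the shift is exact. But if $\zeta_3^b>0$, then

$$
\frac{\zeta_p^b+p}{\zeta_3^b+3}=\frac{\zeta_p^b}{\zeta_3^b}\quad\Longleftrightarrow\quad\zeta_p^b=\frac p3\,\zeta_3^b .\tag{8}
$$

On this subspace, therefore, multiscaling and equal ratios exclude each other. The runs of Ref. [4] lie outside it, so their data are not contradicted. The agreement seen there must depend on the regime that was simulated.

Our theorem shows that the 3D Hall-MHD equations can produce high-$k$ multiscaling and that equal exponent ratios do not follow from them. Its scope is limited by the symmetry (2) and by the smallness of $L/d_I$. These flows are magnetically dominated at small scales. We have not determined the exponents of homogeneous, isotropic turbulence, of the IMHD regime, or of the low-$k$ range. A natural task for DNSs is to find how far the saturation (5) survives when a poloidal field or a non-axisymmetric perturbation is added.

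## Supplemental Material

Here we prove the Theorem and the statement about the shell model. We borrow the doubling of variables from Kruzhkov and Kuznetsov [12]; see Ref. [13] for versions with rough drifts and for two-point identities for the Burgers equation. We also use ideas from the theory of flows with bounded vorticity [14] and the coarse-graining argument of Ref. [15]. The transport of the canonical vorticity, for $\nu=\eta=0$, is used in Ref. [10].

*Conventions.* Put $T=T_2$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^3)$. A *region* is a bounded set $\{r'<r<r'',\,|z|<Z'\}$ with $r'>0$. Each local estimate below is proved on an arbitrary region, from information on a larger one. Finitely many enlargements occur, and we fix a region $U$ that contains the closures of all of them. Constants may depend on these regions. We decrease $\epsilon_0$ and $\ell_0$ finitely many times. Since $\eta\le\ell_d\le\ell_0$, this also makes $\eta$ small.

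For axisymmetric $f$, and axisymmetric, swirl-free, solenoidal $\mathbf u$,

$$
\nabla^2(rf\mathbf e_\varphi)=r(\mathcal Lf)\mathbf e_\varphi,\qquad
\nabla\times(\mathbf u\times rf\mathbf e_\varphi)=-r(\mathbf u\cdot\nabla f)\mathbf e_\varphi.\tag{S1}
$$

Together with $\mathbf j\times\mathbf b=-\frac14r\theta^2\mathbf e_r-\frac12\nabla|\mathbf b|^2$, these give (3). The operator $\mathcal L$ is the five-dimensional Laplacian on functions of $(r,z)$. It has a maximum principle, and $\int f\mathcal Lf\,d\mathbf x\le-\|\nabla f\|^2$.

*The ion flow.* Define $G$ by $D_tG=\nu\mathcal LG$ and $G(0)=\Omega_0-\epsilon\theta_0/2$. Put $F=G+\epsilon\theta/2$ and $K=\nu G+\epsilon\eta\theta/2$. Then

$$
D_tF+\tfrac\epsilon4\partial_z\theta^2=\mathcal LK,\qquad F(0)=\Omega_0 .\tag{S2}
$$

The maximum principle and the $L^2$ estimates for $\theta$ and $G$ give a constant $M$ with

$$
|\theta|,|G|\le M,\quad \|\theta\|+\|G\|\le C,\quad \|K\|\le C\eta,\quad \int_0^T\|\nabla K\|^2dt\le C\eta .
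$$

Let $\theta_0$ and $\Omega_0$ be supported in $r\le R_0$. Choose $R\ge R_0+T+1$ with $\overline U\subset\{r<R\}$.

**Lemma 1.** *For small $\epsilon$ and $\eta$ we have $\mathbf u=\mathbf v+\mathbf w$ on $[0,T]$, where both fields are axisymmetric and solenoidal, $\nabla\times\mathbf v=rF\mathbf e_\varphi$ for $r\le R$, and*

$$
|\mathbf v|\le C,\qquad|\delta_{\mathbf h}\mathbf v|\le C|\mathbf h|\ln(1/|\mathbf h|)\quad(|\mathbf h|\le\tfrac14),\tag{S3}
$$
$$
\sup_t\|\mathbf w\|^2+\nu\int_0^T\|\nabla\mathbf w\|^2dt\le C\eta^{19/20}.\tag{S4}
$$

*Proof.* Let $\chi_R(r)$ be a smooth cutoff, equal to $1$ for $r\le R$ and to $0$ for $r\ge2R$. Define $\mathbf v$ by the Biot–Savart law from $\nabla\times\mathbf v=r\chi_RF\mathbf e_\varphi$.

This vorticity is bounded in $L^2\cap L^\infty$. Hence the low-frequency part of $\mathbf v$ is bounded together with its gradient, and the Littlewood–Paley block at wave number $k\ge1$ is bounded by $C/k$. This gives (S3). Cutting at $k=\nu^{-1/2}$ also gives $\mathbf v=\mathbf v_1+\mathbf v_2$ with

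$$|\nabla\mathbf v_1|\le C\ln(1/\nu),\qquad|\mathbf v_2|\le C\sqrt\nu.$$

The remainder has $\nabla\times\mathbf w=rH\mathbf e_\varphi$, where $H=\Omega-\chi_RF$, and $\mathbf w(0)=0$. By (3) and (S2),

$$
D_tH-\nu\mathcal LH=-\tfrac\epsilon4(1-\chi_R)\partial_z\theta^2-\epsilon F\,\mathbf u\cdot\nabla\chi_R-\chi_R\mathcal LK+\nu\mathcal L(\chi_RF).
$$

Write $\mathbf w=\nabla\times(\psi\mathbf e_\varphi)$, so that $\|\nabla\psi\|^2+\|\psi/r\|^2=\|\mathbf w\|^2$. Multiply the last equation by $r\psi$ and integrate. By (S1), and because $\mathbf w\cdot(\mathbf w\times\nabla\times\mathbf w)=0$, the left side gives

$$
\tfrac12\tfrac{d}{dt}\|\mathbf w\|^2+\nu\|\nabla\mathbf w\|^2-\epsilon\int\mathbf v\cdot(\mathbf w\cdot\nabla\mathbf w).
$$

Integrating by parts in the contribution of $\mathbf v_1$, we bound the last term in modulus by

$$C[1+\epsilon\ln(1/\nu)]\|\mathbf w\|^2+\tfrac\nu4\|\nabla\mathbf w\|^2.$$

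Put $q=(r-R_0-t)_+$, so that $q\ge r/R$ for $r\ge R$. The four terms on the right side contribute, in order, at most

$$
C\|\mathbf w\|\,\|q\theta\|,\quad C\|\mathbf w\|(\|qF\|+\|\mathbf w\|),\quad C\|\mathbf w\|(\|\nabla K\|+\|K\|),\quad \tfrac\nu4\|\nabla\mathbf w\|^2+C\nu .
$$

For the first we integrate by parts in $z$. For the second we use the bounds on $\psi/r$, $\mathbf v$, and $F$. By (S1), the third equals $\int\nabla\times(\chi_R\psi\mathbf e_\varphi)\cdot\nabla\times(rK\mathbf e_\varphi)$, and the fourth equals $-\nu\int(\nabla\times\mathbf w)\cdot(\nabla\times\mathbf v)$.

It remains to control the weighted norms. If $\epsilon\le1$ and $\epsilon|\mathbf v|\le1$, then $D_tq^2\le2q|\mathbf w|$. Also $(\nabla^2-\frac2r\partial_r)q^2\le2$, and $q$ does not depend on $z$. So for $f=\theta$ or $f=G$,

$$
\tfrac d{dt}\|qf\|^2\le 2M\|qf\|\,\|\mathbf w\|+C\eta .
$$

Thus $E=\|\mathbf w\|^2+\|q\theta\|^2+\|qG\|^2$ satisfies $E(0)=0$ and

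$$
E'+\nu\|\nabla\mathbf w\|^2\le C[1+\epsilon\ln(1/\nu)]E+C\eta+C\|\nabla K\|^2 .
$$

Gronwall's inequality bounds the left side of (S4) by $C\eta^{1-C\epsilon T}$. Take $C\epsilon T\le1/20$. ∎

On $U$ we can now write the equation for $\theta$ as

$$
\partial_t\theta+(\mathbf V+\mathbf W)\cdot\nabla\theta+\theta\partial_z\theta=\eta\nabla^2\theta,\tag{S5}
$$

with the solenoidal fields $\mathbf V=\epsilon\mathbf v-2\eta\mathbf e_r/r$ and $\mathbf W=\epsilon\mathbf w$. With $\epsilon'=C(\epsilon+\eta)$ and $\gamma=\ell_d^{5/2}$, they obey

$$
|\mathbf V|\le\epsilon',\qquad|\delta_{\mathbf h}\mathbf V|\le\epsilon'|\mathbf h|\ln(1/|\mathbf h|),\qquad\|\mathbf W\|_{L^1(U)}\le C\gamma .\tag{S6}
$$

If $\nu=\eta$, then $F=\Omega$ by (S2). In that case $\mathbf w$ is harmonic in $r<R$ and bounded in $L^2$, so it can be absorbed in $\mathbf V$. Then $\mathbf W=0$, and (S6) also holds with $\ell_d=\eta$. For either choice of $\ell_d$,

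$$
\eta+\gamma/\rho\le2\rho\qquad(\ell_d\le\rho\le1).\tag{S7}
$$

The proofs of (i) and (ii) use $\ell_d$ only through (S6) and $\eta\le\ell_d$.

*A two-point inequality.* The next lemma follows the increments of $\theta$ in the space of separations.

**Lemma 2.** *Let $\theta_1,\theta_2$ be smooth solutions of (S5), bounded by $M$, with solenoidal drifts $\mathbf V_i,\mathbf W_i$ that obey (S6), and let $\epsilon'$ be small. For $a\ge0$ and $0\le t_0<t_1\le T$, put*

$$
\Phi=\big(\theta_2(\mathbf x+\mathbf h,t)-\theta_1(\mathbf x,t)-a\big)_+,\qquad\mathbf h_0(t)=a(t-t_0)\mathbf e_z .
$$

*Let $\rho(t)>0$ be smooth, with $|\mathbf h_0|+2\rho$ small, and suppose that*

$$
-\rho'(t)\ge|\mathbf V_2(\mathbf x+\mathbf h,t)-\mathbf V_1(\mathbf x,t)|\quad\text{whenever }|\mathbf h-\mathbf h_0(t)|\le2\rho(t).\tag{S8}
$$

*Write $\rho_i=\rho(t_i)$. Then each region $D'$ lies in a region $D''$ such that*

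$$
\int_{|\mathbf h-\mathbf h_0(t_1)|<\rho_1}\int_{D'}\Phi(t_1)\le\int_{|\mathbf h|<2\rho_0}\int_{D''}\Phi(t_0)+C\rho_0^3\Big(\eta+\frac\gamma{\rho_0}\Big).\tag{S9}
$$

*If the Burgers term is absent from (S5), the same holds with $\mathbf h_0=0$.*

*Proof.* Treat $\mathbf x$ and $\mathbf h$ as independent variables. Put $\Delta=\theta_2(\mathbf x+\mathbf h)-\theta_1(\mathbf x)$, $\mathbf A_i=\mathbf V_i+\mathbf W_i$, and $\delta\mathbf A=\mathbf A_2(\mathbf x+\mathbf h)-\mathbf A_1(\mathbf x)$. Then

$$
\partial_t\Delta+\mathbf A_1\cdot\nabla_{\mathbf x}\Delta+\delta\mathbf A\cdot\nabla_{\mathbf h}\Delta+\theta_1\partial_z\Delta+\Delta\,\partial_{h_z}\Delta=\eta\nabla^2_{\mathbf x}\Delta .
$$

Multiply by $1_{\Delta>a}$. Using $\partial_z\theta_1=(\partial_{h_z}-\partial_z)\Delta$ and the convexity of $(\cdot)_+$, we obtain, in the sense of distributions,

$$
\partial_t\Phi+\nabla_{\mathbf x}\cdot\big[\big(\mathbf A_1+(\theta_1+\tfrac12\Phi)\mathbf e_z\big)\Phi\big]+\nabla_{\mathbf h}\cdot\big[(\delta\mathbf A+a\mathbf e_z)\Phi\big]\le\eta\nabla_{\mathbf x}^2\Phi .\tag{S10}
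$$

Where $\Phi>0$, the speed $\theta_1+\frac12\Phi$ lies between $\theta_1$ and $\theta_2$, so its modulus is at most $M$.

Choose a smooth cutoff $0\le\chi(\mathbf x,t)\le1$, equal to $1$ on $D'$ and supported in a region $D''$, such that

$$\partial_t\chi+(\mathbf V_1+s\mathbf e_z)\cdot\nabla\chi\le0\qquad\text{for all }|s|\le M.$$

A product of four monotone profiles will do. The two profiles in $z$ move inward at speed $M+1$. The two in $r$ move inward at a fixed speed, which is small enough to keep the support off the axis and which exceeds $\epsilon'$.

Next let $f=g(|\mathbf h-\mathbf h_0|/\rho)$, where $g$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Condition (S8) gives

$$\partial_tf+\big(\mathbf V_2(\mathbf x+\mathbf h)-\mathbf V_1(\mathbf x)+a\mathbf e_z\big)\cdot\nabla_{\mathbf h}f\le0.$$

Test (S10) with $\chi f$. The only terms without a favorable sign contain $\eta\nabla^2\chi$ or the $\mathbf W_i$. They are bounded by $C\eta\rho_0^3$ and $C\gamma\rho_0^2$, respectively. This proves (S9). Without the Burgers term, the two terms of (S10) along $\mathbf e_z$ are absent, and the proof is the same. ∎

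*Three consequences.* All norms below are taken over regions.

(a) For $t\le T$,

$$
\|\delta_{\mathbf h}\theta\|_{L^1}\le C\rho^{1-\sigma}\qquad(|\mathbf h|\le\rho,\ \ \ell_d\le\rho\le\ell_0).\tag{S11}
$$

To prove this, take $\theta_1=\theta_2=\theta$, $a=0$, $t_0=0$, and $\rho(t)=\rho_0^{1+\sigma t/(4T)}$. Then

$$-\rho'\ge\frac{\sigma}{8T}\,\rho\ln(1/\rho),$$

so (S8) holds if $\epsilon'\le\sigma/(16T)$. Choose $\rho_0$ so that $\rho(t_1)$ is the prescribed $\rho$; then $\rho\le\rho_0\le\rho^{1-\sigma/4}$.

Since $\theta_0$ is Lipschitz, (S9) and (S7) bound the average of $\int(\delta_{\mathbf h}\theta)_+$ over $|\mathbf h|<\rho$ by $C\rho_0^4/\rho^3\le C\rho^{1-\sigma}$. The substitution $(\mathbf x,\mathbf h)\to(\mathbf x+\mathbf h,-\mathbf h)$ gives the same bound for the negative part. To pass to a single $\mathbf h$, apply these bounds with radius $2\rho$ and average the identity

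$$
\delta_{\mathbf h}\theta(\mathbf x)=\delta_{\mathbf h'}\theta(\mathbf x)+\delta_{\mathbf h-\mathbf h'}\theta(\mathbf x+\mathbf h')\tag{S12}
$$

over $|\mathbf h'|<\rho$.

(b) For $t\in I$,

$$
\int\big(\delta_\ell\theta-\ell^{1-4\sigma}\big)_+d\mathbf x\le C\ell^{1+\sigma/2}\qquad(\ell_d\le\ell^{1+2\sigma},\ \ \ell\le\ell_0).\tag{S13}
$$

This replaces Oleinik's one-sided inequality. Take $\theta_1=\theta_2=\theta$ and

$$a=\ell^{1-4\sigma},\qquad t_1=t,\qquad t_1-t_0=\ell^{4\sigma}\le T_1,\qquad\rho_1=\ell^{1+2\sigma}.$$

Then $\mathbf h_0(t_1)=\ell\mathbf e_z$. Let $\rho$ decrease linearly from $2\rho_1$ to $\rho_1$. Condition (S8) holds because $-\rho'=\ell^{1-2\sigma}\ge5\epsilon'\ell\ln(1/\ell)$ for small $\ell$.

By (S11) and (S7), the right side of (S9) is at most $C\rho_1^{4-\sigma}$. Replacing $\mathbf h$ by $\ell\mathbf e_z$ on the left costs the same amount, again by (S11). Divide by $\rho_1^3$ and use $(1+2\sigma)(1-\sigma)\ge1+\sigma/2$.

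(c) We have

$$
\theta\to\theta_B\quad\text{in }L^1(D\times I)\text{ as }\epsilon,\eta\to0.\tag{S14}
$$

Let $\theta^\eta$ solve (S5) on $\mathbb R^3$ with $\mathbf V=\mathbf W=0$ and initial value $\theta_0$. By the standard theory [12], $\|\delta_{\mathbf h}\theta^\eta\|_{L^1}\le C|\mathbf h|$, and $\theta^\eta\to\theta_B$ in $L^1_{\rm loc}$. Apply Lemma 2 to $\theta$ and $\theta^\eta$, in both orders, with $a=t_0=0$ and $\rho(t)=(2-t/T)(T\epsilon'+\ell_d)$. This gives $\|\theta-\theta^\eta\|_{L^1}\le C(\epsilon'+\ell_d)$.

*Upper bounds for the magnetic field.* From (2),

$$|\delta_\ell\mathbf b|=\tfrac12r|\delta_\ell\theta|,\qquad|\delta_{\mathbf h}\mathbf b|\le C|\delta_{\mathbf h}\theta|+C|\mathbf h|.$$

The upper bounds in (6) therefore follow from (S11), by $|\theta|\le M$ if $p\ge1$ and by Hölder's inequality if $p<1$.

For (5) we claim that, for $t$ and $\ell$ as in (S13) and $0<a\le2M$,

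$$
\int_{D'}(|\delta_\ell\theta|-a)_+\le C\,\ell\,a^{-2\sigma}.\tag{S15}
$$

Put $\Lambda=c_0a^2$, with $c_0\le1/16$ so small that $\Lambda\le\ell_0$. If $\ell>\Lambda$, then (S11) gives the bound $C\ell\Lambda^{-\sigma}$, as required.

Otherwise put $\ell_j=2^j\ell$, and choose $n\ge0$ with $\Lambda/2<\ell_n\le\Lambda$. The numbers $\beta_j=\ell_j^{1-4\sigma}\le\ell_j^{1/2}$ satisfy $\sum_{j\le n}\beta_j\le4\Lambda^{1/2}\le a$. In particular $\beta_0\le a$, so (S13) handles the positive increments.

For the negative increments, put $a_j=a-\sum_{i<j}\beta_i\ge0$. For real $X$ and $Y$,

$$
(X-a_j)_++(Y-a_j)_+\le(X+Y-a_{j+1})_++(-X-\beta_j)_++(-Y-\beta_j)_+ .
$$

If both terms on the left are positive, this follows from $0\le a_{j+1}\le a_j$. If only the first is positive, use $X-a_j=(X+Y-a_{j+1})+(-Y-\beta_j)$. The case of the second is symmetric.

Apply this inequality with $X=-\delta_{\ell_j}\theta(\mathbf x)$ and $Y=-\delta_{\ell_j}\theta(\mathbf x+\ell_j\mathbf e_z)$, so that $X+Y=-\delta_{\ell_{j+1}}\theta(\mathbf x)$. Let $D_j$ be $D'$ extended by $\ell_j$ in both axial directions, and put

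$$m_j=\int_{D_j}(-\delta_{\ell_j}\theta-a_j)_+.$$

The region $D_{j+1}$ contains both $D_j$ and $D_j-\ell_j\mathbf e_z$. Integrating over it and using (S13), we find

$$
2m_j\le m_{j+1}+C\ell_j^{1+\sigma/2},\qquad\text{that is,}\qquad\frac{m_j}{\ell_j}\le\frac{m_{j+1}}{\ell_{j+1}}+C\ell_j^{\sigma/2}.
$$

The errors are summable, and $m_n/\ell_n\le C\Lambda^{-\sigma}$ by (S11). Hence $m_0\le C\ell a^{-2\sigma}$, which proves (S15).

For $p>1+2\sigma$ it follows that

$$
\int_{D'}|\delta_\ell\theta|^p=p(p-1)\int_0^{2M}a^{p-2}\int_{D'}(|\delta_\ell\theta|-a)_+\,d\mathbf x\,da\le C\ell .\tag{S16}
$$

*Lower bounds for the magnetic field.* For a smooth $\xi\ge0$ with compact support in the window, define

$$
J[f]=\iint\big(\tfrac12f^2\partial_t\xi+\tfrac13f^3\partial_z\xi\big).
$$

At each radius $r$, the solution $\theta_B$ has a shock at every time $t>t_*(r)$, and a shock of jump $[\theta_B]$ dissipates $\frac12\theta_B^2$ at the rate $|[\theta_B]|^3/12$ [16]. The condition $t_*(r)<T_2$ is open in $r$. Thus the window carries positive dissipation, and we can fix $\xi$ with $J[\theta_B]>0$. Let $D_*$ be a region, with closure in $D$, that contains the spatial support of $\xi$.

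Now let $\ell_d^{1-4\sigma}\le\ell\le\ell_0$, and put $\rho=\ell^{1+2\sigma}$. Then $\rho^{1+2\sigma}\ge\ell_d$ and $\eta\le\ell^{1+4\sigma}$. Let $\kappa_\rho$ be a smooth, even, nonnegative mollifier of radius $\rho$, and define

$$
\bar f(\mathbf x)=\frac1\ell\int_0^\ell(\kappa_\rho*f)(\mathbf x+s\mathbf e_z)\,ds,\qquad
\tau=\overline{\theta^2}-\bar\theta^2,\qquad\mathbf Q=\overline{\mathbf V\theta}-\mathbf V\bar\theta .
$$

From (S6) and (S11),

$$
|\nabla\bar\theta|\le C/\rho,\quad\|\nabla\bar\theta\|_{L^1}\le C\rho^{-\sigma},\quad\|\bar\theta-\theta\|_{L^1}\le C\ell^{1-\sigma},\quad|\mathbf Q|\le C\ell\ln(1/\ell).
$$

We also have

$$0\le\tau\le M^2,\qquad\|\tau\|_{L^1}\le C\ell\quad(t\in I).$$

Indeed, $\tau$ is a variance, so it is bounded by the filter average of $|\delta_{s\mathbf e_z+\mathbf h'}\theta|^2$, with $0\le s\le\ell$ and $|\mathbf h'|\le\rho$. For the shift $\mathbf h'$, and for $s\le\rho$, use (S11) and $\rho^{1-\sigma}\le\ell$. For $\rho\le s\le\ell$, use (S16) with $p=2$.

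Filter (S5), multiply by $\xi\bar\theta$, and integrate. This gives

$$
J[\bar\theta]=-\iint\tfrac12\bar\theta^2\,\mathbf V\cdot\nabla\xi-\iint\nabla(\xi\bar\theta)\cdot\big(\mathbf Q+\overline{\mathbf W\theta}+\tfrac12\tau\mathbf e_z-\eta\nabla\bar\theta\big).
$$

Therefore

$$
J[\bar\theta]\le C\Big[\epsilon'+\ell\rho^{-\sigma}\ln\frac1\ell+\frac\gamma\rho+\eta\rho^{-1-\sigma}+\ell\Big]+C\iint_{{\rm supp}\,\xi}\tau\,|\partial_z\bar\theta| .
$$

The bracket is as small as we wish if $\epsilon_0$ and $\ell_0$ are small; note that $\gamma/\rho\le\rho$ and $\eta\rho^{-1-\sigma}\le\ell^{\sigma-2\sigma^2}$. By (S14), $J[\bar\theta]$ is then close to $J[\theta_B]>0$. So the last integral is bounded below by a positive constant.

Since $\partial_z\bar\theta=\ell^{-1}\kappa_\rho*\delta_\ell\theta$, Hölder's inequality and the bounds on $\tau$ give

$$c\le\ell^{1-1/p}\,\ell^{-1}\|\delta_\ell\theta\|_{L^p(D_*\times I)}.$$

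That is,

$$
\int_I\int_{D_*}|\delta_\ell\theta|^p\ge c\,\ell\qquad(p\ge1).\tag{S17}
$$

Together with (S16), this proves (i).

For $p<1$ we use the ramps between shocks. The function $\theta_B$ is nonzero in the window and vanishes near $z=\pm Z$, so it cannot be nonincreasing in $z$. Hence there is a test function $\xi_1\ge0$ with $-\iint\theta_B\partial_z\xi_1>0$. Enlarge $D_*$ to contain its spatial support. By (S14),

$$
\iint\xi_1\delta_\ell\theta=-\ell\iint\theta\,\partial_z\xi_1+O(\ell^2)\ge c\ell .
$$

Put $a=\ell^{1-4\sigma}$. By (S13), the part of $\delta_\ell\theta$ above $a$ contributes only $O(\ell^{1+\sigma/2})$. Thus

$$
\int_I\int_{D_*}|\delta_\ell\theta|^p\ge a^{p-1}\int_I\int_{D_*}\min\big((\delta_\ell\theta)_+,a\big)\ge c\,a^{p-1}\ell\ge c\,\ell^{p+4\sigma}.
$$

To transfer the axial lower bounds to $S_p^b$, apply (S12) to $\mathbf b$ with $\mathbf h=\ell\mathbf e_z$, and average over $|\mathbf h'-\frac12\ell\mathbf e_z|<\frac12\ell$. Both shifts on the right are shorter than $\ell$, so $\int_I\int_{D_*}|\delta_\ell\mathbf b|^p\le CS_p^b(\ell)$. This completes the proof of (ii).

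*The velocity.* Here $\ell_d=\eta^{1/6}$ and $2\le p\le4$. The symbol $\|\cdot\|_p$ denotes the $L^p$ norm over a region times $I$, and ${\rm avg}$ is the average over $|\mathbf h|<\ell$. On $U$,

$$
\nabla\times\mathbf v=rG\mathbf e_\varphi-\epsilon\mathbf b .\tag{S18}
$$

We first show that $\mathbf w$ and $G$ are negligible.

On a region, $\mathbf w$ is determined by functions of the two variables $(r,z)$. The two-dimensional Ladyzhenskaya inequality and (S4) give

$$\|\mathbf w\|_4^4\le C\sup_t\|\mathbf w\|^2\int_0^T\|\mathbf w\|_{H^1}^2\,dt\le C\eta^{9/10}.$$

Interpolating with (S4), we get

$$
\|\mathbf w\|_p^p\le C\eta^{9/10}\le C\ell^{27/5},\qquad\text{while }\ p+1+3\sigma<27/5.\tag{S19}
$$

The function $G$ obeys (S5) without the Burgers term and with $\nu$ in place of $\eta$. Apply Lemma 2 with $t_0=0$ and $\rho(t)$ as in (a), ending at radius $\ell$. Take $a=C\ell^{1-\sigma}$, with $C$ so large that the initial term in (S9) vanishes. This yields

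$${\rm avg}\int(|\delta_{\mathbf h}G|-a)_+\le C\ell^{-\sigma}(\eta+\gamma/\ell)\le C\ell^{3/2-\sigma}.$$

Since $G$ is bounded and $p\ge2$,

$$
{\rm avg}\,\|\delta_{\mathbf h}(rG\mathbf e_\varphi)\|_p^p\le C\ell^{4/3}.\tag{S20}
$$

For the upper bound, apply the interior Calderón–Zygmund estimate to the solenoidal field $\delta_{\mathbf h}\mathbf v$. With (S18), (S20), (S11), and (S3), it gives ${\rm avg}\,\|\nabla\delta_{\mathbf h}\mathbf v\|_p^p\le C\ell^{1-\sigma}$. On nested regions, $\|\delta^2_{\mathbf h}\mathbf v\|_p\le|\mathbf h|\,\|\nabla\delta_{\mathbf h}\mathbf v\|_p$. Adding (S19), we obtain the upper bound in (7).

For the lower bound, write $f_\ell=\kappa_\ell*f$, and put $s=N\ell^{1-\sigma}$ with $N$ a large constant. By (S17), applied at the scale $s$, and by (S11),

$$\|\delta_s\mathbf b\|_p\ge cs^{1/p},\qquad\|\mathbf b-\mathbf b_\ell\|_p\le C(s/N)^{1/p}.$$

For large $N$, therefore, $s\|\partial_z\mathbf b_\ell\|_p\ge\|\delta_s\mathbf b_\ell\|_p\ge\frac12cs^{1/p}$. Hence, on a region with closure in $D$,

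$$
\|\partial_z\mathbf b_\ell\|_p^p\ge c\,\ell^{(1-\sigma)(1-p)}\ge c\,\ell^{1-p+3\sigma}.
$$

By (S20), $\|\partial_z(rG\mathbf e_\varphi)_\ell\|_p^p\le C\ell^{4/3-p}$. Since $1+3\sigma<4/3$, (S18) gives

$$\|\nabla\nabla\mathbf v_\ell\|_p^p\ge c\,\epsilon^p\ell^{1-p+3\sigma}\qquad(\ell\le\ell_1(\epsilon)).$$

Finally, $\nabla\nabla\kappa_\ell$ is even and has zero integral, so

$$
\nabla\nabla\mathbf v_\ell=\tfrac12\int\delta^2_{\mathbf h}\mathbf v\;\nabla\nabla\kappa_\ell(\mathbf h)\,d\mathbf h,\qquad
\|\nabla\nabla\mathbf v_\ell\|_p^p\le C\ell^{-2p}\,{\rm avg}\,\|\delta^2_{\mathbf h}\mathbf v\|_p^p .
$$

This is the lower bound in (7) for $\mathbf v$. By (S19) it holds for $\mathbf u$ after decreasing $\ell_1(\epsilon)$. The Theorem is proved. ∎

*The shell model.* In the model of Ref. [4], $k_n=2^nk_0$, and the nonlinear terms in $\dot u_n$ and $\dot b_n$ are $i[\Phi_n^u]^*$ and $i[\Phi_n^b]^*$. They are sums over triads of consecutive shells $m,m+1,m+2$, which we label $0,1,2$. With $k=k_m$ and $\lambda=(-1)^mk_m$, one triad contributes

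$$
\begin{aligned}
\Phi^u_0&=k(u_1u_2-b_1b_2),&\Phi^b_0&=\tfrac k6(u_1b_2-b_1u_2)+\tfrac12d_Ik\lambda\,b_1b_2,\\
\Phi^u_1&=-\tfrac k2(u_0u_2-b_0b_2),&\Phi^b_1&=\tfrac k3(u_0b_2-b_0u_2)+\tfrac12d_Ik\lambda\,b_0b_2,\\
\Phi^u_2&=-\tfrac k2(u_0u_1-b_0b_1),&\Phi^b_2&=\tfrac{2k}3(u_0b_1-b_0u_1)-d_Ik\lambda\,b_0b_1 .
\end{aligned}
$$

The sign of the first term in $\Phi_2^b$ is fixed by energy conservation; it is printed with the opposite sign in the arXiv version of Ref. [4].

Put $b_n=c_nu_n$ with $c_n=-\frac12d_I(-1)^nk_n$, and let $y=d_I^2k^2/4$. Substitution gives

$$
\Phi_0^u=k(1+8y)u_1u_2,\qquad\Phi_1^u=-\tfrac k2(1-4y)u_0u_2,\qquad\Phi_2^u=-\tfrac k2(1+2y)u_0u_1,
$$

and $\Phi^b_n=c_n\Phi^u_n$ for each of the three shells. The $c_n$ are real, so the subspace is invariant when both fields have the same linear damping. On it, $\langle|b_n|^p\rangle=(d_Ik_n/2)^p\langle|u_n|^p\rangle$ for any ensemble. Thus $\zeta_p^u=\zeta_p^b+p$ in any range where $\langle|b_n|^p\rangle\sim k_n^{-\zeta_p^b}$.

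---

[1] D. Biskamp, E. Schwarz, and J. F. Drake, Phys. Rev. Lett. **76**, 1264 (1996).

[2] S. Galtier and E. Buchlin, Astrophys. J. **656**, 560 (2007); R. Meyrand and S. Galtier, Phys. Rev. Lett. **109**, 194501 (2012).

[3] K. H. Kiyani *et al.*, Phys. Rev. Lett. **103**, 075006 (2009).

[4] D. Banerjee, S. S. Ray, G. Sahoo, and R. Pandit, Phys. Rev. Lett. **111**, 174501 (2013); arXiv:1303.0650.

[5] S. K. Yadav, H. Miura, and R. Pandit, arXiv:2105.13390.

[6] P. Patel, S. K. Yadav, H. Miura, and R. Pandit, arXiv:2505.09537.

[7] M. Dai, arXiv:2012.10781; H. Babaei and M. Dai, arXiv:2604.10804.

[8] J. Fan, S. Huang, and G. Nakamura, Appl. Math. Lett. **26**, 963 (2013). The a priori estimates behind this result, namely the maximum principle for $\theta$ and the $L^2$ estimate for $\Omega$, hold for all positive $\nu$ and $\eta$.

[9] A. S. Kingsep, K. V. Chukbar, and V. V. Yankov, in *Reviews of Plasma Physics*, Vol. 16 (1990); S. I. Vainshtein, S. M. Chitre, and A. V. Olinto, Phys. Rev. E **61**, 4422 (2000); J. Dreher, V. Ruban, and R. Grauer, Phys. Scr. **72**, 451 (2005); A. Reisenegger *et al.*, Astron. Astrophys. **472**, 233 (2007).

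[10] D. Chae and S. Weng, Ann. Inst. H. Poincaré C **33**, 1009 (2016).

[11] J. Bec and K. Khanin, Phys. Rep. **447**, 1 (2007); A. Boritchev, Arch. Ration. Mech. Anal. **214**, 331 (2014); A. Hamzehloo, arXiv:2612.26698.

[12] S. N. Kruzhkov, Math. USSR Sb. **10**, 217 (1970); N. N. Kuznetsov, USSR Comput. Math. Math. Phys. **16**(6), 105 (1976).

[13] F. Ben Belgacem and P.-E. Jabin, arXiv:1108.4020; M. Goldman, M. Josien, and F. Otto, Commun. Partial Differ. Equ. **40**, 2237 (2015).

[14] V. I. Yudovich, USSR Comput. Math. Math. Phys. **3**, 1407 (1963); H. Bahouri and J.-Y. Chemin, Arch. Ration. Mech. Anal. **127**, 159 (1994); J.-Y. Chemin, Commun. Partial Differ. Equ. **21**, 1771 (1996).

[15] P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).

[16] C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed. (Springer, 2016), Chap. 11.
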